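# On the Exponent of Bounded Context Switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded context switching (BCS) asks whether a shared-memory program reaches an unsafe state with at most $cs$ changes of the active thread. For a memory with $m$ states, the best known algorithm takes time $O^*(m^{cs}2^{cs})$. The accompanying lower bound rests on the exponential time hypothesis, which was refuted in 2026.

We show that BCS can be solved in time $O^*(m^{\varepsilon\cdot cs})$ for every $\varepsilon>0$. The algorithm is deterministic, uses polynomial space, and covers recursive threads. Its new ingredient is a reduction to constraint satisfaction that does not write down the schedule. The resulting instances are solved with the methods that refuted the hypothesis.

We then give a matching lower bound. Time $f(cs)\,m^{o(cs)}$ times a fixed polynomial is achievable if and only if FPT = W[1]. The same holds for time $2^{o(cs)}$ when the memory is a single bit. Finally, we prove that the logarithmic savings available for BCS are exactly those available for general constraint satisfaction.

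## 1 Introduction

Errors in shared-memory programs often depend on one particular interleaving of the threads, and there are too many interleavings to inspect. Qadeer and Rehof [16] proposed to inspect only those in which the active thread changes a bounded number of times. Experiments indicate that small bounds already expose many bugs [14]. The resulting decision problem, BCS, is NP-complete, so one would like to know how its cost grows with the bound.

Chini, Kolberg, Krebs, Meyer, and Saivasan [3] studied this question in terms of the number $cs$ of context switches and the number $m$ of memory states. Their main theorem solves BCS in time $O^*(m^{cs}2^{cs})$. The first factor pays for the memory states at the switches, the second for distributing the contexts among the threads. Under the exponential time hypothesis (ETH), they ruled out time $m^{o(cs/\log cs)}$. The logarithmic gap is inherited from Marx's bound for subgraph isomorphism [12]. We know of no later improvement of either bound.

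In October 2026, two preprints refuted ETH [5, 15], and Gaspers [7] extended the method to constraints over arbitrary rings. This removes the basis of the lower bound. It does not by itself remove the factor $2^{cs}$. A schedule can take about $cs\log cs$ bits to describe, while the new algorithms save only the square root of a logarithm in the exponent. In [3], the schedule is found by solving a shuffle membership problem. That problem is as hard as Set Cover with sets of any size, whereas the new subexponential algorithms for Set Cover need small sets [10].

Our first contribution is an algorithm that avoids this obstacle. We cut a computation into a few time windows. A thread only has to know in which window each of its contexts runs. A window only has to know which sequences of contexts it must interleave. They can exchange this information with $O(\log m)$ bits per context, and the schedule stays local to the windows. For inputs of size $n$ with $m^{cs}=n^r$, we obtain running time $n^{O(1+r/\sqrt{\log(2+r)})}$. This is $O^*(m^{\varepsilon\cdot cs})$ for every $\varepsilon>0$, where the degree of the polynomial depends on $\varepsilon$.

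Our second contribution shows that this dependence is necessary. An algorithm with running time $m^{o(cs)}n^{O(1)}$ exists precisely if FPT = W[1]. This closes the gap of [3], under an assumption weaker than ETH. The characterization persists for $m=2$, the smallest nontrivial memory.

The table compares the bounds.

| | Chini et al. [3] | This paper |
|---|---|---|
| Time in $cs$ and $m$ | $O^*(m^{cs}2^{cs})$ | $O^*(m^{\varepsilon\cdot cs})$ for all $\varepsilon>0$ |
| Time in $cs$ alone | $n^{O(cs)}$ | $n^{O(cs/\sqrt{\log cs})}$ |
| Excluded time | $m^{o(cs/\log cs)}n^{O(1)}$, under ETH | $f(cs)\,m^{o(cs)}n^{O(1)}$, under FPT ≠ W[1] |
| Excluded time for $m=2$ | – | $2^{o(cs)}n^{O(1)}$, under FPT ≠ W[1] |

Several ingredients come from earlier work. Interface sequences are taken from [3]. The algorithm for constraint satisfaction is that of [5, 7], and we claim no part of it. Appendix A reproduces its qualitative form, so that the bound $O^*(m^{\varepsilon\cdot cs})$ can be checked without those preprints. A grid of blocks with guessed sizes, checked by rows and by columns, is also used by Koana, Kumabe, and Nederlof [10, Lemma 4.5]. Their blocks name the elements they contain, which our encoding has to avoid.

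Deriving running-time bounds from parameterized assumptions by rescaling the parameter is an established idea, see [2]. It has recently been applied to other problems in [11, 13, 17]. The NP-hardness of interleaving words into an alternating word, which is related to our one-bit construction, is due to Amarilli and Paperman [1]. Fine-grained analyses of other verification problems appear in [4].

## 2 Preliminaries

We use the program model of [3] and the parameterized terminology of [6]. Logarithms are binary.

**Bounded Context Switching.** A program $S$ consists of a memory and $t$ threads over an alphabet $\Sigma$ of operations. The memory is a nondeterministic finite automaton $M$ with state set $Q$, initial state $q_0$, and final state $q_f$. We put $m=|Q|$ and write $L(M(q,q'))$ for the words leading from $q$ to $q'$. The threads $A_1,\dots,A_t$ are finite automata. In all upper bounds they may also be pushdown automata.

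A *computation* is an interleaving of words $u_i\in L(A_i)\cup\{\varepsilon\}$, one per thread, that is accepted by $M$. Each letter remembers its thread. A *context* is a maximal factor contributed by one thread, and a *context switch* is a boundary between two contexts.

> **Bounded Context Switching (BCS)**
> **Input:** A program $S$ and a bound $cs\in\mathbb N$.
> **Question:** Does $S$ have a computation with at most $cs$ context switches?

Let $n$ be the input size, with $cs$ in unary, and let $k=cs+1$. Instances with $cs=0$ or $q_0=q_f$ are decidable in polynomial time. We exclude them, so $k,m\ge2$.

The *interface language* $IF(A_i)$ consists of the words $(p_1,p_1')\dots(p_d,p_d')$ over $Q\times Q$ for which
$$L(A_i)\cap L(M(p_1,p_1'))\cdots L(M(p_d,p_d'))\neq\emptyset .$$
Such a word is a *chain from $p_1$ to $p_d'$* if $p_j'=p_{j+1}$ for all $j<d$. The empty word is a chain from every state to itself. A chain from $q_0$ to $q_f$ is *valid*.

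**Lemma 1** (after [3, Lemma 3]). *An instance of BCS is positive if and only if some valid chain of length at most $k$ is an interleaving of words $\sigma_i\in IF(A_i)\cup\{\varepsilon\}$, $i\in[1..t]$. In polynomial time one can compute a context-free grammar for $IF(A_i)$, and a finite automaton if $A_i$ is finite-state.*

**Fixed Parameter Tractability.** The notation $O^*$ hides a factor polynomial in $n$. We have FPT = W[1] if and only if cliques of size $\kappa$ in $N$-vertex graphs can be detected in time $f(\kappa)N^{O(1)}$ for a computable $f$. In exponents, $o(cs)$ stands for $O(cs/g(cs))$ with a computable, nondecreasing, unbounded function $g\geq1$.

**Constraint Satisfaction.** Our reductions lead to and from the following problem. Constraints are given by truth tables unless we provide a procedure for evaluating them.

> **Constraint Satisfaction (CSP)**
> **Input:** $K$ constraints over Boolean variables, each depending on at most $B$ variables.
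> **Question:** Does some assignment satisfy all constraints?

The number of variables of a constraint is its *width*. We use the following result.

**Theorem 2** (Gaspers [7, Theorem 27], building on [5, 15]). *Consider constraints with values in a commutative ring whose widths are at most $B$ and sum to $L$. The sum over all assignments of the product of the constraint values can be computed deterministically with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations in polynomial space. A ring operation and an oracle call to a constraint each count as one operation.*

The bound is increasing in $L$, and $L\le KB$. Counting solutions modulo $2^{KB+1}$ therefore decides CSP with
$$2^{O(KB/\sqrt{\log(2+K)})}\tag{1}$$
steps and constraint evaluations.

## 3 Global Parametrization

We parameterize by $cs$ and $m$. It is convenient to measure $m^{cs}$ against the input size, so we define
$$r=\frac{cs\cdot\log m}{\log n},\qquad\text{that is,}\qquad m^{cs}=n^r .$$
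Note that $r\le cs$. The algorithm of [3] takes time $n^{\Theta(1+r)}$.

### Upper Bounds

**Theorem 3.** *BCS can be solved deterministically in time $n^{O(1+r/\sqrt{\log(2+r)})}$ and polynomial space.*

**Corollary 4.** *For $cs\ge2$, BCS can be solved in time*

1. *$m^{\varepsilon\cdot cs}\cdot n^{d(\varepsilon)}$ for every $0<\varepsilon\le1$, where $d(\varepsilon)=2^{O(1/\varepsilon^2)}$;*
2. *$n^{O(cs/\sqrt{\log cs})}$;*
3. *$m^{O(cs/\sqrt{\log cs})}$, provided $\log n\le cs^{1-\delta}$ for a fixed $\delta>0$.*

The theorem rests on the following reduction. Its point is that the widths sum to only $O(k\log m+\ell\log n)$, however many threads take part.

**Proposition 5.** *Given an instance of BCS and $\ell\in[2..k]$, one can enumerate in polynomial space $m^\ell k^{O(\ell^2)}$ instances of CSP, spending polynomial time on each, with the following properties.*

1. *The BCS instance is positive if and only if one of them is satisfiable.*
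2. *Each has $5\ell$ constraints, of width $O(\frac k\ell\log m+\log n)$.*
3. *Each constraint can be evaluated in time $\ell^{O(k/\ell)}n^{O(1)}$ and polynomial space.*

*All hidden constants are absolute.*

Put $b=\lceil k/\ell\rceil\le 2k/\ell$. Cut the valid chain of Lemma 1 into $\ell$ consecutive *windows* of length at most $b$. Let $\sigma_{i,j}$ be the contribution of thread $i$ to window $j$, and view these words as a $t\times\ell$ matrix. Each row must concatenate to a word of the thread. Each column must interleave to a chain. The column condition ignores empty entries and the names of the threads. It can thus be checked on the concatenation of the column, given one separator bit per letter.

Formally, let $\Delta=Q\times Q\times\{0,1\}$. For a word $\sigma$ over $Q\times Q$, let $\hat\sigma\in\Delta^*$ be obtained by marking the first letter with $1$ and all others with $0$. The empty word stays empty. Let $\hat\sigma^{(j)}$ be $\hat\sigma$ with the index $j$ attached to every letter. Reading the matrix row by row gives a language over $\Delta\times[1..\ell]$:
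$$\mathcal L=\Big\{\prod_{i=1}^t\prod_{j=1}^\ell\hat\sigma_{i,j}^{(j)}\ \Big|\ \sigma_{i,1}\cdots\sigma_{i,\ell}\in IF(A_i)\cup\{\varepsilon\}\text{ for all }i\Big\}.$$
For a word $w$ over this alphabet, $w|_j\in\Delta^*$ is the subsequence of letters with index $j$, with the index removed.

A word $y\in\Delta^*$ *connects* $s$ to $s'$ if $y=\hat\tau_1\cdots\hat\tau_p$ for some $p\ge0$ and nonempty words $\tau_1,\dots,\tau_p$ that can be interleaved to a chain from $s$ to $s'$. The marks determine this factorization.

**Lemma 6.** *(i) The instance is positive if and only if there are $w\in\mathcal L$ with $1\le|w|\le k$ and states $q_0=s_0,s_1,\dots,s_\ell=q_f$ such that each $w|_j$ has length at most $b$ and connects $s_{j-1}$ to $s_j$.*

*(ii) A grammar $G$ in Chomsky normal form for $\mathcal L\setminus\{\varepsilon\}$ can be computed in polynomial time.*

*(iii) Whether a word of length at most $b$ connects two states can be decided in time $2^{O(b)}n^{O(1)}$ and polynomial space.*

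It remains to break the test $w\in\mathcal L$ into small parts. For finite-state threads one could cut an accepting run into $\ell$ factors. For grammars we use a balanced cutting of the parse tree.

A *skeleton* is an ordered full binary tree in which every node $v$ carries a nonterminal $X_v$ and two terminal words $x_v,y_v$ with $|x_vy_v|\le b$. We call these words the *segments* of $v$. The root carries the start symbol, and we require
$$X_v\Rightarrow^* x_vy_v\ \text{ if $v$ is a leaf},\qquad X_v\Rightarrow^* x_vX_{v'}X_{v''}y_v\ \text{ if $v$ has children }v',v''.\tag{2}$$
Composing these derivations produces a word of $L(G)$, the *yield*. It is the concatenation of all segments, in an order that depends only on the shape of the tree.

**Lemma 7.** *Every word of $L(G)$ of length at most $k$ is the yield of a skeleton with fewer than $4\ell$ nodes.*

*Proof of Proposition 5.* We produce one CSP instance for each choice of the following data:

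- the shape of a skeleton with fewer than $4\ell$ nodes;
- states $s_1,\dots,s_{\ell-1}$, where $s_0=q_0$ and $s_\ell=q_f$;
- a length $\lambda_{z,j}$ for each segment position $z$ and each window $j$.

The lengths must sum to at most $k$ overall, to at most $b$ for each window, and to at most $b$ for each node. There are at most $2^{O(\ell)}m^\ell(k+1)^{8\ell^2}$ choices.

The unknowns are the nonterminals $X_v$ and *cells* $c_{z,j}\in\Delta^{\lambda_{z,j}}$. We encode them in binary, and constraints reject invalid codes. There are two kinds of constraints.

- **Node $v$.** There are words $x_v,y_v$ satisfying (2) whose projections $x_v|_j$ and $y_v|_j$ equal the corresponding cells for all $j$. At the root, $X_v$ must also be the start symbol.
- **Window $j$.** The concatenation of the cells $c_{z,j}$, in the order of the segments, connects $s_{j-1}$ to $s_j$.

We add trivial constraints to reach exactly $5\ell$.

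Suppose the BCS instance is positive. Take $w$ and the states from Lemma 6, and a skeleton for $w$ from Lemma 7. Its nonterminals and the projections of its segments satisfy one of the CSP instances.

Conversely, consider a satisfying assignment, and choose the words $x_v,y_v$ promised by each node constraint. They form a skeleton. Its yield $w$ lies in $\mathcal L$ and has length between $1$ and $k$. The projection $w|_j$ is the word checked by window $j$. So Lemma 6 applies.

Every constraint reads at most $b$ letters of $\Delta$ and three nonterminals, which gives the width. To evaluate a node constraint, try the at most $\ell^b$ ways of interleaving its cells into $x_v$ and $y_v$, and test (2) by parsing. Window constraints are evaluated by Lemma 6(iii). ∎

*Proof of Theorem 3.* Apply Proposition 5 with $\ell=\lceil(2+r)^{1/3}\rceil$, which lies in $[2..k]$. Since $k\log m\le 2r\log n$, we have
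$$K=5\ell,\qquad B=O((1+r/\ell)\log n),\qquad KB=O((1+r)\log n).$$
There are $n^{O(\ell^2)}$ instances, and a constraint evaluation takes time $n^{O(1+r\log\ell/\ell)}$. Both exponents are $O((2+r)^{3/4})$. By (1) and $\log(2+K)\ge\frac13\log(2+r)$, each instance needs $n^{O(1+r/\sqrt{\log(2+r)})}$ steps and evaluations. Multiplying the three quantities gives the running time. The instances are solved one at a time and no tables are stored, so the space is polynomial. ∎

### Lower Bound for Bounded Context Switching

The natural strengthening of Corollary 4(1) would be an exponent $o(cs)$ together with a fixed polynomial. We determine exactly when this is possible.

**Theorem 8.** *The following statements are equivalent.*

1. *FPT = W[1].*
2. *BCS can be solved in time $m^{o(cs)}n^{O(1)}$.*
3. *BCS with finite-state threads and $m=2$ can be solved in time $2^{o(cs)}n^{O(1)}$.*
4. *BCS with finite-state threads can be solved in time $f(cs)\,m^{o(cs)}n^{O(1)}$ for a computable $f$.*

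The idea is that a thread can hold a whole row of a truth table while the memory carries only a short packet of it. Shorter packets increase $cs$ and decrease $m$, leaving $m^{cs}$ essentially unchanged. We may therefore make $cs$ as large as we like, until the assumed saving in the exponent outweighs the size of the clique we look for.

**Lemma 9.** *Consider a CSP instance in which each constraint is satisfiable on its own, and an integer $h\ge1$. In time $(K2^B)^{O(1)}$ one can construct a program with finite-state threads that has a computation if and only if the instance is satisfiable. For some $p\le KB/h+K^2$, all its computations have length $2p$, and its memory has at most $(p+1)2^{h+1}$ states.*

The hard instances have threads that are much larger than the memory. This is why Theorem 8 needs no improvement of Marx's bound, and why it is consistent with Corollary 4(2).

### Lower Bound for One Bit of Memory

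For statement 3 of Theorem 8, we trade memory for context switches. Up to a constant factor, the trade preserves $cs\cdot\log m$.

**Lemma 10.** *An instance of BCS with finite-state threads can be transformed in polynomial time into an equivalent one with finite-state threads, two memory states, and a bound $cs'$ with $cs\le cs'=O(cs\log m)$.*

*Proof Idea.* The only operations are to raise the bit and to lower it. Each thread then traces a path of heights, and the heights always sum to $0$ or $1$. A new leader thread spells out a valid chain as a sequence of plateaus with dips, and the other threads spell out their interface words upside down. A plateau can be balanced by only one of them, and the depths of the dips must agree. ∎

### Equivalence with Constraint Satisfaction

Our reductions in both directions are economical enough to preserve logarithmic savings.

**Theorem 11.** *For every fixed $c>0$, the following statements are equivalent.*

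1. *CSP can be solved in time $2^{O(KB/\log^c(2+K))}$.*
2. *BCS can be solved in time $n^{O(1+r/\log^c(2+r))}$.*
3. *The bound in 2 holds for finite-state threads and $m=2$.*

Theorem 3 realizes $c=1/2$. Any larger $c$ would solve 3-SAT with $K$ clauses in time $2^{O(K/\log^cK)}$, faster than the algorithms of [5, 7, 15].

## 4 Discussion

Unless FPT = W[1], the dependence of BCS on $cs$ and $m$ is now determined. Every positive constant is achievable in the exponent of $m^{cs}$, and an exponent $o(cs)$ with a fixed polynomial is not. The result is asymptotic. With $d(\varepsilon)=2^{O(1/\varepsilon^2)}$, it does not suggest a practical verification tool.

We have not determined the best $c$ in Theorem 11. In particular, we do not reach time $n^{o(cs/\log cs)}$, which [3] excluded under ETH. By Theorem 11, any progress on $c$ is progress on constraint satisfaction in general.

Our method bypasses shuffle membership and does not improve the $O^*(2^k)$ bound of [3] for that problem over large alphabets. It also needs a grammar for the threads, while the algorithm of [3] only needs an emptiness test for their intersections with regular languages.

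## References

[1] A. Amarilli and C. Paperman. Topological sorting with regular constraints. In *ICALP*, 2018.

[2] Y. Chen and M. Grohe. An isomorphism between subexponential and parameterized complexity theory. *SIAM J. Comput.*, 37(4), 2007.

[3] P. Chini, J. Kolberg, A. Krebs, R. Meyer, and P. Saivasan. On the complexity of bounded context switching. In *ESA*, 2017. arXiv:1609.09728.

[4] P. Chini, R. Meyer, and P. Saivasan. Fine-grained complexity of safety verification. In *TACAS*, 2018.

[5] Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

[6] R. G. Downey and M. R. Fellows. *Fundamentals of Parameterized Complexity*. Springer, 2013.

[7] S. Gaspers. A refutation of #ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

[8] Y. Gurevich and S. Shelah. Expected computation time for Hamiltonian path problem. *SIAM J. Comput.*, 16(3), 1987.

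[9] J. E. Hopcroft and J. D. Ullman. *Introduction to Automata Theory, Languages, and Computation*. Addison-Wesley, 1979.

[10] T. Koana, S. Kumabe, and J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

[11] M. Kundu, F. Panolan, S. Saurabh, J. Xue, and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[12] D. Marx. Can you beat treewidth? *Theory of Computing*, 6(1), 2010.

[13] H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080, 2026.

[14] M. Musuvathi and S. Qadeer. Iterative context bounding for systematic testing of multithreaded programs. In *PLDI*, 2007.

[15] OpenAI. The exponential time hypothesis is false. Preprint, October 2026.

[16] S. Qadeer and J. Rehof. Context-bounded model checking of concurrent software. In *TACAS*, 2005.

[17] On problems exactly as hard as FPT = W[1]. arXiv:2612.10657, 2026.

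## A Proofs for Section 2

*Proof of Lemma 1.* Given a computation, fix an accepting run of $M$ and replace each context by the pair of states at its ends. This yields the required chain.

Conversely, each nonempty $\sigma_i$ comes with a word of $L(A_i)$ that is split into one factor per letter of $\sigma_i$. Replace the letters of the chain by these factors. The result is a computation made of at most $k$ single-thread factors.

The language $IF(A_i)$ is the image of $L(A_i)$ under a transducer of polynomial size. It repeatedly guesses a state $p$, simulates $M$ from $p$ on a factor of the input, and outputs $(p,p')$ for the state $p'$ reached. The standard closure constructions [9] give the grammar or automaton in polynomial time. ∎

The next statement is a qualitative form of Theorem 2. The result and the argument are due to [5], and we follow the presentation in [7, Section 3].

**Proposition 12** ([5, 7]). *For every $\varepsilon>0$ and every sufficiently large fixed $K$, CSP can be solved in time $O(2^{\varepsilon KB})$.*

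*Proof.* A *network* is a loopless multigraph with a bit on each edge. Each node has a table that maps assignments of its edges to ring elements. The *value* is the sum over all assignments of the product of the table entries. Merging nodes, by multiplying their tables and summing out the edges between them, preserves the value.

Turn each constraint into a node. For each variable, join consecutive constraints containing it by an edge. Let a table entry count the satisfying rows that agree with the given edge bits. This network has degree at most $2B$, and its value modulo $2^{KB+1}$ is the number of solutions.

Call $\alpha\in(0,1]$ *attainable* if the following holds for every $\eta>0$ and all sufficiently large fixed $\nu$. Networks with $\nu$ nodes, $W$ edges, and degree at most $P$ can be evaluated with $O(2^{\alpha W+\eta\nu P})$ operations. Brute force shows that $1$ is attainable. Let $\rho=\frac12+\frac18\log12<1$. We show that if $\alpha$ is attainable, then so is $\rho\alpha$. Since $W\le\nu P/2$, this proves the proposition.

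*Crossing.* All bits $x,y,u,v$ satisfy
$$[x=v][y=u]=[x=u][y=v]-(y-x)(v-u).$$
For $x,y,u,v\in\{0,1\}^\lambda$, multiply this identity over the coordinates and expand. Let $T_{\rm row}$ collect the terms that take the second summand at least $\lambda/2$ times, and let $T_{\rm col}$ collect the rest. Then $[x=v][y=u]=T_{\rm row}+T_{\rm col}$.

The integer-valued functions of two bits $x_i,y_i$ have a $\mathbb Z$-basis of four elements, one of which is $y_i-x_i$. Expand $T_{\rm row}$ in the product basis. Only products with this element in at least half of the coordinates occur, and there are at most $2^\lambda3^{\lambda/2}=12^{\lambda/2}$ of them. Hence
$$T_{\rm row}=\sum_z\phi_z(x,y)\,\psi_z(u,v)$$
with at most $12^{\lambda/2}$ labels $z$. A basis containing $[x_i=u_i]$ gives the same for $T_{\rm col}$, separating $(x,u)$ from $(y,v)$. These tables are computable with $2^{O(\lambda)}$ operations.

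*Grouping.* Assign the nodes independently and uniformly to $a^2$ groups. For an ordered pair of groups, possibly equal, let $Y$ count the oriented edges from the first to the second. Then $\mathbb EY=2W/a^4$. At most $4\nu P^2$ pairs of oriented edges share a node, and each such pair has covariance at most $a^{-4}$. So the variances of the $a^4$ variables $Y$ sum to at most $4\nu P^2$. Some assignment therefore has every $Y$ at most
$$\lambda=\lceil 2W/a^4+2P\sqrt\nu\,\rceil .$$
Find it by exhaustive search and merge each group. Add dummy edges, forced to $0$, so that any two groups share exactly $\lambda$ edges.

*Merging rows or columns.* Arrange the groups in an $a\times a$ grid. In each rectangle of the grid, give both ends of each diagonal their own copy of its $\lambda$ bits. Call the copies $x,y$ in the upper corners and $u,v$ in the lower corners. Their consistency is expressed by the factor $[x=v][y=u]$. Expanding all these factors gives at most $2^{a^4}$ terms, each choosing $T_{\rm row}$ or $T_{\rm col}$ in every rectangle.

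Consider a term in which at least half of the rectangles choose $T_{\rm row}$. The other case is symmetric. Merge each row of the grid. A rectangle choosing $T_{\rm row}$ joins its two rows by the bits of the label $z$. Any other rectangle joins them by the $2\lambda$ bits of $(x,y)$. The edges within columns remain. The new network has $a$ nodes, degree at most $a^3\lambda$, and at most $(\rho a^4+a^3)\lambda/2+a^4$ edges. All tables are computable with $O(2^{O(a^3\lambda)})$ operations.

Evaluate these networks using the attainability of $\alpha$ with error $\eta'$. Up to a constant factor, the logarithm of the total cost is at most
$$\rho\alpha W+O\big(\eta'+1/a+a^4/\sqrt\nu\,\big)\,\nu P ,$$
where the constant factor multiplies the cost and depends only on $a$ and $\nu$. Choose $\eta'$ small, then $a$ large, then $\nu$ large. The second term drops below $\eta\nu P$. ∎

## B Proofs for Section 3

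### B.1 Upper Bounds

*Proof of Lemma 6.* (i) Cut the valid chain of Lemma 1 into $\ell$ windows of length at most $b$, some possibly empty. Let $s_j$ be the state after window $j$. The contributions $\sigma_{i,j}$ define a word $w\in\mathcal L$, which is nonempty because $q_0\ne q_f$. The projection $w|_j=\hat\sigma_{1,j}\cdots\hat\sigma_{t,j}$ connects $s_{j-1}$ to $s_j$.

Conversely, let $w$ arise from words $\sigma_{i,j}$. The marks in $w|_j$ delimit exactly the nonempty words among $\sigma_{1,j},\dots,\sigma_{t,j}$. These can therefore be interleaved to a chain $\pi_j$ from $s_{j-1}$ to $s_j$. The concatenation $\pi_1\cdots\pi_\ell$ is valid and has length $|w|\le k$. It is an interleaving of the words $\sigma_{i,1}\cdots\sigma_{i,\ell}$, so Lemma 1 applies.

(ii) Consider a transducer with states $0,\dots,\ell$, all accepting, that starts in $0$. In state $j$ it reads a pair $(p,p')$ and does one of two things. If $j\ge1$, it may output the pair with mark $0$ and index $j$ and stay in $j$. For any $j'>j$, it may output the pair with mark $1$ and index $j'$ and move to $j'$. The language $\mathcal L$ is the concatenation, over $i$, of the images of $IF(A_i)\cup\{\varepsilon\}$ under this transducer. Lemma 1 and the standard constructions give $G$ in polynomial time.

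(iii) We use divide and conquer as in [8]. Recover $\tau_1,\dots,\tau_p$ from the marks, rejecting if the first letter has mark $0$. For tuples $\alpha\le\beta$ of prefix lengths, let $R(\alpha,\beta)$ contain $(s,s')$ if the letters between $\alpha$ and $\beta$ can be interleaved to a chain from $s$ to $s'$.

Let $d$ be the number of these letters. The cases $d\le1$ are immediate. Otherwise, $R(\alpha,\beta)$ is the union of the compositions $R(\alpha,\gamma)\circ R(\gamma,\beta)$, over the at most $2^d$ tuples $\gamma$ between $\alpha$ and $\beta$ that lie $\lfloor d/2\rfloor$ letters after $\alpha$. The running time satisfies
$$T(d)\le2^{d+1}\big(T(\lceil d/2\rceil)+n^{O(1)}\big),$$
so $T(b)=2^{O(b)}n^{O(1)}$. The recursion has depth $O(\log b)$ and uses polynomial space per level. ∎

*Proof of Lemma 7.* View a parse tree as a full binary tree with one leaf per letter. We construct a skeleton recursively for a subtree with $N$ leaves. If $N\le b$, a single node suffices.

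Otherwise, choose an inner node $u$ of the subtree with the fewest leaves, subject to having at least $N-b$ leaves. The root of the subtree qualifies, so $u$ exists. Create a skeleton node whose segments are the letters to the left and to the right of $u$. There are at most $b$ such letters. Recurse on the two children of $u$. Each child has at most $N-b$ leaves, because it is either a leaf or an inner node that does not qualify.

We claim that at most $\max\{0,2N/b-1\}$ inner skeleton nodes are created. Let $N>b$ and use induction.

- If both children have more than $b$ leaves, the count is at most $1+(2N/b-2)$.
- If exactly one does, the count is at most $1+(2(N-b)/b-1)$.
- If neither does, the count is $1$.

All three values are at most $2N/b-1$. Since $k/b\le\ell$, there are at most $2\ell-1$ inner nodes and at most $4\ell-1$ nodes in total. ∎

*Proof of Corollary 4.* Let $C$ be the constant in the exponent of Theorem 3. If $\log(2+r)\ge(C/\varepsilon)^2$, the running time is at most $n^{C+\varepsilon r}=n^Cm^{\varepsilon\cdot cs}$. Otherwise $r<2^{(C/\varepsilon)^2}$. This proves 1. Statement 2 follows from $r\le cs$, since $x/\sqrt{\log(2+x)}$ is increasing. Under the hypothesis of 3 we have $r\ge cs^\delta$, which gives that bound. ∎

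The time bound $O^*(m^{\varepsilon\cdot cs})$ also follows from Proposition 12 alone. Fix a small $\varepsilon'$ and then a large constant $\ell$. For $k<\ell$, Proposition 5 with two windows and brute force takes polynomial time. For $k\ge\ell$, it yields polynomially many instances. Their tables are computed in time $m^{O(k\log\ell/\ell)}n^{O(1)}$, and each is solved in time $O(2^{\varepsilon'KB})=m^{O(\varepsilon'k)}n^{O(\ell)}$.

### B.2 Lower Bounds

*Proof of Lemma 9.* For each variable, list the constraints containing it in increasing order. Put the variable into a set $X_{ij}$ whenever $i<j$ are consecutive in this list. The sizes of these sets sum to at most $KB$. Split each nonempty $X_{ij}$ into $\lceil|X_{ij}|/h\rceil$ *packets* of at most $h$ variables, with sender $i$ and receiver $j$. Number all packets $1,\dots,p$. Then $p\le KB/h+K^2$.

The memory has states $0,\dots,p$ and states $(e,z)$, where $z$ is an assignment to packet $e$. Its initial state is $0$ and its final state is $p$. Its transitions are
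$$e-1\xrightarrow{\ !(e,z)\ }(e,z)\xrightarrow{\ ?(e,z)\ }e .$$
Each constraint $i$ that sends or receives a packet becomes a thread. For each satisfying row $\alpha$ of the constraint, the thread accepts one word. This word lists the packets $e$ of $i$ in increasing order, as $!(e,\alpha|_e)$ if $i$ is the sender and as $?(e,\alpha|_e)$ if $i$ is the receiver. The bounds on size and length are immediate.

A satisfying assignment gives a computation by transmitting its restrictions to the packets in order. Conversely, a computation must transmit every packet, so every thread takes part and selects a row. The memory forces sender and receiver to agree on each packet. Hence the selected rows agree on all shared variables. The remaining constraints share no variable with any other and are satisfiable by assumption. ∎

*Proof of Lemma 10.* The new memory has initial state $0$, final state $1$, and transitions $0\xrightarrow{U}1$ and $1\xrightarrow{D}0$. Let $d=2\lceil\log m\rceil$ and encode the letters of $Q\times Q$ injectively by words $x\in\{2,4\}^d$. Define the *block*
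$$E(x)=U^6\,(D^{x_1}U^{x_1})\cdots(D^{x_d}U^{x_d})\,D^6 .$$
We call the bracketed factors *dips*, of depths $x_1,\dots,x_d$. Let $\bar E(x)$ be $E(x)$ with $U$ and $D$ exchanged.

A *leader* thread accepts $E(a_1)\cdots E(a_p)U$ for each valid chain $a_1\dots a_p$ with $p\le k$. *Worker* $i$ accepts $\bar E(a_1)\cdots\bar E(a_p)$ for each $a_1\dots a_p\in IF(A_i)$. These automata have polynomial size. Put $cs'=2k(12+8d)$.

Suppose the original instance is positive, and take the chain of Lemma 1. For each of its letters $a$, run the leader's block $E(a)$ in lockstep with the block $\bar E(a)$ of the worker that owns the letter. At each position one block has $U$ and the other has $D$. Execute the $U$ first. Finish with the leader's last $U$. This is a computation of length at most $cs'+1$.

For the converse, consider any computation. The *height* of a thread is the number of $U$'s minus the number of $D$'s it has executed so far. The heights sum to the memory state, which is $0$ or $1$. Workers end at height $0$, so the leader takes part. Its height lies in $[0,6]$, and it is positive inside a block. A worker's height lies in $[-6,0]$, and it is negative exactly inside a block. Two facts follow.

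- (a) When the leader has height $0$, so do all workers.
- (b) When a worker has height $-6$, the leader has height $6$ and all other workers have height $0$.

By (a) and (b), each worker block is executed within a single leader block. Each leader block contains a worker block, since height $6$ forces some worker to be negative.

Fix a worker block $\bar E(x)$. Let $\theta_0<\dots<\theta_d$ be the moments at which it arrives at height $-6$. Throughout $[\theta_0,\theta_d]$, its height is at most $-2$. By (b), the other workers have height $0$ at both ends of this interval. If one of them moved in between, it would execute a whole block and reach $-6$, contradicting (b). So they stay at $0$.

Write the height of our worker as $-6+u$ and that of the leader as $6-v$. Then $u-v\in\{0,1\}$ throughout the interval. Between $\theta_{j-1}$ and $\theta_j$, the value $u$ rises monotonically from $0$ to $x_j$ and falls monotonically back to $0$. The value $v$ starts and ends at $0$ and never exceeds $4$. So the leader executes a whole number of dips.

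It executes at least one dip, because $v\ge x_j-1$ at the peak of $u$. It executes at most one, because each dip forces $u\ge2$ and each return to $v=0$ forces $u\le1$. The depth of this dip is even and lies between $x_j-1$ and $x_j$, so it equals $x_j$.

Thus the leader executes all $d$ dips of its block during $[\theta_0,\theta_d]$, and that block is $E(x)$. No second worker block lies in the same leader block. Its interval would contain the same dips, during which only our worker is negative.

We have obtained a bijection between leader blocks and worker blocks. It preserves the encoded letters and the order within each worker. So the leader's valid chain is an interleaving of the workers' interface words, and Lemma 1 applies. ∎

*Proof of Theorem 8.* **1 ⇒ 2.** Suppose cliques can be detected in time $f(\kappa)N^{O(1)}$, with $f$ computable and nondecreasing. Given a CSP instance, form the graph of all satisfying rows, where rows of different constraints are adjacent if they agree on shared variables. Solutions correspond to $K$-cliques. So CSP can be solved in time $f(K)(K2^B)^{O(1)}$.

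Let $\ell(k)$ be the largest $\ell\in[2..\lfloor k^{1/3}\rfloor]$ for which a fixed machine prints $f(5\ell)$ in unary within $k$ steps. If there is none, let $\ell(k)=2$. This function is computable, nondecreasing, and unbounded, and $f(5\ell(k))=O(k)$. Apply Proposition 5 with $\ell=\ell(k)$ and compute the tables. The total time is
$$m^{\ell}\,k^{O(\ell^2)}\,(\ell m)^{O(k/\ell)}\,n^{O(1)}=m^{O(k/\sqrt{\ell(k)})}\,n^{O(1)} .$$

**2 ⇒ 3** is immediate.

**3 ⇒ 4.** Apply Lemma 10. Since $cs'\ge cs$ and $g$ is nondecreasing, $2^{O(cs'/g(cs'))}=m^{O(cs/g(cs))}$.

**4 ⇒ 1.** Assume running time $f(cs)\,m^{O(cs/g(cs))}n^{O(1)}$. Let a graph with $N$ vertices and at least one edge be given, together with $\kappa\ge2$. Express the existence of a $\kappa$-clique by $\kappa$ blocks of $\lceil\log N\rceil$ variables and one adjacency constraint per pair of blocks. Then $K=\binom\kappa2$ and $B=2\lceil\log N\rceil$.

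Compute the least $s\ge K$ with $g(4Ks)\ge4K$. It depends only on $\kappa$. Apply Lemma 9 with $h=\lceil B/s\rceil$. Then $p\le2Ks$, so the bound $cs=4Ks$ admits all computations. Moreover $m\le(8Ks+4)\,2^{B/s}$, and therefore
$$m^{cs/g(cs)}\le m^s\le(8Ks+4)^s\,2^B .$$
The instance has size $(K2^B)^{O(1)}+cs$. The assumed algorithm thus runs in time $f'(\kappa)N^{O(1)}$ for a computable $f'$. ∎

*Proof of Theorem 11.* **1 ⇒ 2.** Repeat the proof of Theorem 3 with the assumed algorithm in place of (1). Computing the tables costs $n^{O((2+r)^{3/4})}$, which is within the bound.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** Conjoin the constraints in groups of at most $\lceil K^{2/3}\rceil$. This gives $K'=O(K^{1/3})$ constraints of width at most $B'=\lceil K^{2/3}\rceil B$. Reject if one of them is unsatisfiable.

Apply Lemma 9 with $h=\lceil\log(2KB)\rceil$ and set $cs=2p$. If $p=0$, accept. Otherwise $p=O(KB/h)$ and $\log m=O(h)$, so $cs\log m=O(KB)$. Lemma 10 now gives an equivalent instance with two memory states, bound $O(KB)$, and size $2^{O(B')}$. Add unreachable thread states until its size is at least $2^{B'}$.

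For this instance, $r=O(KB/B')=O(K^{1/3})$. The function $x/\log^c(2+x)$ is increasing up to a constant factor. The assumed algorithm therefore takes time
$$2^{O(B'K^{1/3}/\log^c(2+K))}=2^{O(KB/\log^c(2+K))},$$
which also covers the cost of the construction. ∎
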